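\documentclass[a4paper,12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\textbf{A short proof of the lower bounds\\ on the oddness ratio of snarks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Lukoťka, Máčajová, Mazák, and Škoviera proved that, apart from the
Petersen graph, a snark with oddness $\omega$ has at least
$5.41\,\omega$ vertices, and that the constant rises to $5.52$ and
$5.83$ for cyclically $3$-connected and cyclically $5$-connected
snarks, respectively. We give one short counting argument which proves
all three bounds with the constant $6$. For snarks in general this
constant is best possible. The argument also shows that every snark has
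at least $(19\omega-8)/3$ vertices.
\end{abstract}

\section{Introduction}

A cubic graph can be $3$-edge-coloured precisely when it has a
$2$-factor without odd circuits. The $2$-connected cubic graphs that
have no such $2$-factor are called \emph{snarks}; we allow parallel
edges and put no condition on girth. The \emph{oddness} $\omega(G)$ of
a snark $G$ is the least number of odd circuits that a $2$-factor of
$G$ can have. It is a positive even integer, because the order of $G$
is even.

This note concerns the \emph{oddness ratio} $|V(G)|/\omega(G)$, which
equals $5$ for the Petersen graph. Lukoťka, Máčajová, Mazák, and
Škoviera \cite[Theorem~10]{LMMS} proved that for all other snarks the
ratio is at least $525/97$, that it is at least $105/19$ if the snark
is cyclically $3$-connected, and that it is at least $35/6$ if the
snark is cyclically $5$-connected. Here \emph{cyclically $k$-connected}
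means that at least $k$ edges must be deleted to leave two components
containing circuits. Candráková and Lukoťka \cite{CL} later obtained
$35/6$ without the connectivity assumption, and we know of no better
general bound. The constructions in \cite{LMMS}, which we do not
revisit, give arbitrarily large snarks with ratio below $7.5$.

Both earlier proofs estimate the number of $5$-circuits in the whole
graph, and so have to examine how $5$-circuits can overlap. In
\cite{LMMS} this takes a reduction to girth at least $4$ and, for each
of the three connectivities, an analysis of the vertices within
distance~$2$ of a given vertex, much of which is left to the reader.
The proof in \cite{CL} adds reductions of $4$-circuits and small cuts,
a separate treatment of three fragments of the Petersen graph, and a
finer local analysis.

Our aim is to prove the theorem of \cite{LMMS} without any of these
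steps. We use only the $5$-circuits of a single $2$-factor, which are
disjoint. If they are few, then that $2$-factor has few odd circuits.
If they are many, then a random $2$-factor turns out to have few
circuits of any length. No reductions are needed, cyclic connectivity
plays no role, and the only result used without proof is the theorem of
Edmonds on which \cite{LMMS} and \cite{CL} also rely. The outcome,
Theorem~\ref{thm:main}, is compared with the earlier bounds in
Table~\ref{table}.

\begin{table}[h]
\caption{Lower bounds on the oddness ratio, the Petersen graph excepted.}
\label{table}
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
cyclic connectivity & \cite{LMMS} & \cite{CL} & Theorem~\ref{thm:main}\\
\hline\hline
$\ge 2$ & $525/97>5.41$ & $35/6$ & $6$\\\hline
$\ge 3$ & $105/19>5.52$ & $35/6$ & $6$\\\hline
$\ge 5$ & $35/6>5.83$   & $35/6$ & $6$\\\hline
\end{tabular}
\end{center}
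\end{table}

The idea of counting all circuits comes from the work of Mömke and
Svensson \cite{MS} on the travelling salesman problem. Their argument,
applied to a $2$-connected cubic graph of order $n$, implicitly yields
a $2$-factor with at most $(n+4)/6$ circuits. We replace their
depth-first search tree with an $st$-numbering \cite{LEC}, and we gain
by treating a $5$-circuit as a single vertex. From \cite{LMMS} we take
the probability $1/6$ in Lemma~\ref{lemma:short} and the count behind
inequality~\eqref{eq:few}; both are proved again below.

\section{Random 2-factors}\label{sec:random}

From now on $G$ is a snark of order $n$. If $U$ is a set of vertices or
a subgraph of~$G$, then $\delta(U)$ denotes the \emph{cut} formed by
the edges with exactly one end in $U$. Since $G$ is cubic,
$|\delta(U)|$ has the same parity as the number of vertices of $U$.

Edmonds \cite{edmonds} proved that a nonnegative weighting of the edges
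of a graph is a convex combination of perfect matchings if and only if
$\delta(v)$ has weight $1$ for each vertex $v$ and $\delta(U)$ has
weight at least $1$ for each vertex set $U$ of odd size. An odd cut of
$G$ has at least three edges, so the constant weighting $1/3$ satisfies
these conditions, as noted in \cite{NP}. We may therefore fix a random
perfect matching $M$ of $G$ such that
$$
\Pr[e\in M]=1/3\qquad\text{for each edge } e.
$$
Let $F=G-M$ be the complementary random $2$-factor. Only outcomes of
positive probability are considered, and a circuit is called
\emph{admissible} if it occurs in some outcome of $F$.

\begin{lemma}\label{lemma:short}
No triangle is admissible. If $C$ is an admissible $5$-circuit, then
$C$ has no chord, $G-V(C)$ is connected, and $\Pr[C\subseteq F]\le 1/6$.
\end{lemma}

\begin{proof}
A perfect matching meets every odd cut. On average $M$ contains one
edge of a given $3$-edge-cut, so it always contains exactly one (a
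well-known observation, see \cite{KKN}).

Let $C$ be an admissible odd circuit. Since $\delta(C)\subseteq M$
whenever $C\subseteq F$, no $3$-edge-cut is contained in $\delta(C)$.
In particular $|\delta(C)|\ge 5$, so $C$ is neither a triangle nor a
$5$-circuit with a chord.

Now let $C$ have length $5$. If $G-V(C)$ were disconnected, some
component $K$ would receive at most two edges of $\delta(C)$, and hence
exactly two, as $G$ has no bridge. The other three would form the cut
$\delta(C\cup K)$, which we have just excluded. Finally, with
$q=\Pr[C\subseteq F]$ we have
$$
5/3=\mathbb{E}\,|M\cap\delta(C)|\ge 5q+(1-q),
$$
whence $q\le 1/6$.
\end{proof}

By a \emph{piece} we mean a single vertex or an admissible $5$-circuit.
The \emph{spokes} of a piece $X$ are the three or five edges of
$\delta(X)$. Unless $X$ is a circuit of $F$, each component of
$F\cap X$ is a path, possibly trivial, which $F$ enters by one spoke
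and leaves by another. We call this unordered pair of spokes a
\emph{passage} through $X$. The passages partition the spokes lying in
$F$, so their expected number is $|\delta(X)|/3$.

The next lemma is the reason why a $5$-circuit can be treated like a
vertex.

\begin{lemma}\label{lemma:cross}
Let the spokes of a piece $X$ be partitioned into nonempty sets $A$
and~$B$. The expected number of passages through $X$ with one spoke in
$A$ and one in $B$ is at least $2/3$.
\end{lemma}

\begin{proof}
Assume that $|A|\le|B|$. If $A=\{e\}$, the expectation is
$\Pr[e\in F]=2/3$. Otherwise $X$ is a $5$-circuit, $|A|=2$, and the
expectation is
$$
4/3-2\Pr[A\text{ is a passage}].
$$
Write $X=v_0v_1v_2v_3v_4$ so that $A$ consists of the spokes at $v_1$
and $v_4$, or of those at $v_2$ and $v_3$. It suffices to show that $A$
can be a passage only when $M$ contains the spoke at $v_0$, an event of
probability $1/3$. This is clear if the corresponding path of $F\cap X$
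runs through $v_0$. The path cannot be $v_1v_2v_3v_4$, for then $M$
would contain both $v_0v_1$ and $v_0v_4$. If it is $v_2v_3$, then $M$
contains $v_1v_2$ and $v_3v_4$, and again $v_0$ is matched by its
spoke.
\end{proof}

\section{Lower bounds on oddness ratio}\label{sec:lowerbd}

We count the circuits of $F$ with the help of an $st$-numbering, a
classical tool due to Lempel, Even, and Cederbaum \cite{LEC}. The usual
proof of its existence is included for completeness.

\begin{lemma}[\cite{LEC}]\label{lemma:order}
Let $H$ be a connected graph with at least two vertices and no
cutvertex. Its vertices can be listed so that each of them, except the
first and the last, has both an earlier and a later neighbour.
\end{lemma}

\begin{proof}
Begin by listing two adjacent vertices. As long as unlisted vertices
remain, take a component $K$ of the subgraph they induce. Since $H$ is
connected and has no cutvertex, $K$ has two listed neighbours $x$ and
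$y$, say with $x$ before $y$. Take a path from $x$ through $K$ to $y$
and insert its inner vertices, in their order along the path, directly
after $x$.
\end{proof}

\begin{proposition}\label{prop:count}
If $G$ has $p\ge 0$ disjoint admissible $5$-circuits, then the expected
number of circuits of $F$ is at most $(n+4-p)/6$.
\end{proposition}

\begin{proof}
The given circuits $C_1,\dots,C_p$ and the remaining $n-5p$ vertices
divide $G$ into at least two pieces. Deleting one piece leaves $G$
connected, by Lemma~\ref{lemma:short} and because $G$ is $2$-connected.
Hence the graph obtained by contracting each $C_i$ to a vertex has no
cutvertex, and we can list the pieces as in Lemma~\ref{lemma:order}.

Call a passage through one of these pieces a \emph{turn} if its two
spokes both lead to earlier pieces or both lead to later pieces. On
average, a piece $X$ has $|\delta(X)|/3$ passages. By
Lemma~\ref{lemma:cross}, the expected number of those which are not
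turns is at least $2/3$, unless $X$ is first or last. The expected
total number of turns is therefore at most
$$
\frac43+\sum_X\frac{|\delta(X)|-2}{3}
=\frac43+\frac{n-5p}{3}+p=\frac{n+4-2p}{3}.
$$

A circuit of $F$ other than $C_1,\dots,C_p$ visits at least two pieces,
since no $C_i$ has a chord. It makes a turn in the earliest piece it
visits and another in the latest, and no turn belongs to two circuits.
Thus the expected number of such circuits is at most $(n+4-2p)/6$. By
Lemma~\ref{lemma:short}, the circuits $C_1,\dots,C_p$ add at most $p/6$
to the expectation.
\end{proof}

We can now derive the main result.

\begin{theorem}\label{thm:main}
Let $G$ be a snark of order $n$ and oddness $\omega$. Then:
\begin{itemize}
\item[{\rm (i)}] $n\ge(19\omega-8)/3$;
\item[{\rm (ii)}] $n\ge 6\omega$, unless $G$ is the Petersen graph.
\end{itemize}
\end{theorem}

\begin{proof}
Fix one outcome $F_0$ of $F$ and let $p$ be the number of its
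$5$-circuits. The $2$-factor $F_0$ has at least $\omega$ odd circuits.
By Lemma~\ref{lemma:short} none is a triangle, so all but $p$ of them
have length at least $7$. Hence
\begin{equation}\label{eq:few}
7\omega\le n+2p.
\end{equation}
Every outcome of $F$ has at least $\omega$ circuits, so
Proposition~\ref{prop:count}, applied to the $5$-circuits of $F_0$,
gives
\begin{equation}\label{eq:many}
6\omega\le n+4-p.
\end{equation}
Adding twice \eqref{eq:many} to \eqref{eq:few} we get
$19\omega\le 3n+8$, which is (i).

For (ii), suppose that $n<6\omega$. As $n$ is even, we have
$$
19\omega\le 3n+8\le 3(6\omega-2)+8=18\omega+2.
$$
Since $\omega\ge2$, this forces $\omega=2$ and $n=10$, and then
\eqref{eq:few} yields $p=2$. So $G$ consists of two chordless
$5$-circuits joined by a perfect matching. If two consecutive vertices
of one circuit were matched to consecutive vertices of the other, the
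two circuits could be merged into a Hamilton circuit, that is, into a
$2$-factor with no odd circuit. The matching therefore takes
consecutive vertices to nonconsecutive ones, and $G$ is the Petersen
graph.
\end{proof}

Since $6>35/6>105/19>525/97$, part (ii) contains all three bounds of
\cite{LMMS}, as well as the oddness bound of \cite{CL}. Its constant
cannot be increased: replacing a vertex of the Petersen graph with a
triangle produces a snark of order $12$ and oddness~$2$. For large
snarks part (i) says more. It shows that the lower limit of the oddness
ratio as the order tends to infinity, denoted by $A_\omega$ in
\cite{LMMS}, is at least $19/3>6.33$. The value conjectured there is
$7.5$.

\end{document}
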